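\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Two-dimensional wetting with weak disorder:\\
the logarithmic singularity of the critical loop statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the loops of a polymer chain at its wetting transition on a
disordered substrate in $1+1$ dimensions. Garel and Monthus found numerically that the
averaged critical loop measure $M_N(l)$ is singular as $l/N\to1$, and fitted the
singularity with an exponent that depends on the dilution. We prove, for weak disorder,
that the singularity exists and is the square of a logarithm. Let $\sigma^2$ be the
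relative variance of the contact weights and $L=e^{\pi/\sigma^2}$. At the quenched
critical temperature, and uniformly in the chain length $N$, the average of $M_N(N-m)$ is
asymptotically proportional to $\ln^2[L/(m+1)]$ for $m+1\ll\min(N,L)$. For $N\ll L$ we
obtain the averaged measure for all loop lengths, with its amplitude. Finally, the moment
of order $q>0$ of the probability of an almost spanning loop carries the power $q(q+1)$
of the same logarithm, so that this probability is not self-averaging. These exponents do
not depend on the disorder distribution.
\end{abstract}
\maketitle

\section{Introduction}

Wetting in $1+1$ dimensions is a borderline case for the influence of frozen impurities,
because the specific heat exponent of the pure transition vanishes. The model considered
here is a random walk of $2N$ steps $\pm1$ which stays on one side of a substrate and has
both ends attached to it. A contact of monomer $2k$ has energy $\varepsilon_k$, and the
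$\varepsilon_k$ are independent and identically distributed. The main example is binary
disorder: $\varepsilon_k=0$ with probability $p$, and $\varepsilon_k=\varepsilon_0<0$
otherwise.

On the analytical side, the disagreement between Refs.~\cite{FLNO} and \cite{DHV} was
settled in favor of marginal relevance. The critical point is shifted \cite{GLT}, and the
logarithm of the shift is known to leading order at weak disorder \cite{BL}. The free
energy vanishes at least quadratically \cite{GT}, and an essential singularity has been
predicted \cite{TC,DR}. Disorder builds up slowly with the length scale and becomes strong
at an exponentially large length $L$. The partition function is log-normal when
$\ln N/\ln L$ tends to a limit smaller than one \cite{CSZ1}. For $N$ of order $L$, the
partition functions averaged over their end points converge to the critical disordered
pinning measure \cite{WY}. For the analogous two-dimensional stochastic heat flow there
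are results on log-normality at small scales \cite{CSZ4,GuTsai}, on integer and fractional
moments \cite{LZ,BTZ,Huang} and on the lower tail \cite{Nak}, as well as a lower bound on
negative moments \cite{LX}. These works deal with partition functions. A loop probability
is a ratio of strongly correlated partition functions with fixed ends, and we know of no
rigorous determination of its average near the critical point of this model.

On the numerical side, Garel and Monthus \cite{GM} introduced the mean thermal number
$M_N(l)$ of loops of length $l$. They found that its disorder average at criticality
diverges as $\lambda=l/N\to1$, and fitted it by
\begin{equation}\label{fit}
\lambda^{-3/2}\big[1+C(p)(-\ln\lambda)^{-\delta(p)}\big],
\end{equation}
with $\delta(p)$ between $0.1$ and $0.4$. They left open the explanation of this
singularity and its dependence on the disorder distribution. Lack of self-averaging in
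the same model was later observed numerically \cite{MG}.

This paper answers both questions for weak disorder. Near $\lambda=1$, expression
(\ref{fit}) is a power of $1-\lambda$. We prove that the averaged measure is instead
proportional to $[\ln(L/N)-\ln(1-\lambda)]^2$. The result holds at the true critical
temperature and for arbitrarily long chains.

\section{Poland-Scheraga model of the wetting transition}

\subsection{Model and observables}

Lengths are counted in pairs of steps. Let
\[
u(k)=4^{-k}\binom{2k}{k},\qquad K(k)=u(k-1)-u(k)=\frac{u(k-1)}{2k}.
\]
The function $K$ is decreasing, $u(k)=(\pi k)^{-1/2}(1+O(1/k))$, and
\begin{equation}\label{ident}
\sum_{j>k}K(j)=u(k),\quad \sum_{j=1}^kK(j)u(k-j)=u(k)\ \ (k\ge1),\quad
\sum_{j=0}^ku(j)u(k-j)=1,\quad \sum_{j=0}^ku(j)=(2k+1)u(k).
\end{equation}
There are $4^kK(k)/2$ loops of length $k$. We therefore write
$e^{-\beta\varepsilon_k}/2=e^h\xi_k$ with $\E\xi_k=1$, where $\E$ is the disorder average,
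and we put $K_h=e^hK$. The forward partition functions obey
\begin{equation}\label{rec}
z(0)=1,\qquad y(k)=\sum_{j<k}z(j)K_h(k-j),\qquad z(k)=\xi_k\,y(k).
\end{equation}
Up to a factor that cancels from all probabilities, the partition function is $Z_N=y(N)$.
Primes denote the same quantities computed from the right end, with $\xi_{N-k}$ in place
of $\xi_k$. The probability of a loop joining $a$ to $N-b$ is
\[
P(a,b)=\frac{z(a)\,K_h(N-a-b)\,z'(b)}{Z_N}.
\]
Our observables are
\[
M_N(l)=\sum_{a+b=N-l}P(a,b),\qquad Q_N(m)=\sum_{l\ge N-m}M_N(l).
\]
For $m<N/2$, $Q_N(m)$ is the probability that one loop covers all but at most $m$ units
of the chain.

\subsection{Loop statistics in the pure case}

Without disorder the critical point is $h=0$, where $z(k)=u(k)$. By (\ref{ident}),
\[
M_N^0(l)=\frac{K(l)}{u(N)}\simeq\frac{\sqrt N}{2\,l^{3/2}},
\]
which is regular at $l=N$.

\subsection{Disordered case}

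Put $\zeta_k=\xi_k-1$ and define
\[
\sigma^2=\E\zeta_k^2,\qquad L=e^{\pi/\sigma^2},\qquad
t_n=\max\Big(1,\ \ln\frac{L}{n+1}\Big).
\]
We fix a constant $A\ge1$ and assume
\begin{equation}\label{hyp}
\E\zeta_k^4\le A\sigma^2,\qquad 0\le h\le A/\sqrt L .
\end{equation}
Section \ref{secTc} shows that the second condition holds at the quenched critical point
when $\sigma$ is small. For binary disorder with $p\le1/2$ we have $|\zeta_k|\le1$ and
$\sigma^2\le p/(1-p)$ at every temperature. The results thus apply at $T_c$ for every
small enough $p$. They also apply to Gaussian energies of small variance.

Constants $c,C$ are positive and depend only on $A$ and on the exponent $q$ below, unless
another dependence is indicated. The symbol $\asymp$ means equality up to such constants,
and $(1\pm\eta)$ stands for a factor in $[1-\eta,1+\eta]$.

\begin{theorem}[Singularity, all chain lengths]\label{th1}
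For each $\eta>0$ there is $c_\eta>0$ such that, for all $N$ and $m$ with
$m+1\le c_\eta\min(N,L)$,
\begin{equation}\label{main}
\E M_N(N-m)=(1\pm\eta)\,\Big[1-\frac{\sigma^2}{\pi}\ln(m+1)\Big]^2\ \E M_N(N).
\end{equation}
If moreover $N\le AL$, then $\E M_N(N-m)\asymp N^{-1}(t_m/t_N)^2$.
\end{theorem}

The bracket in (\ref{main}) equals $t_m/t_0$. The condition on $m$ forces $L$ to be large,
so it contains the assumption of weak disorder. For $N\asymp L$ the theorem gives
$N\,\E M_N(\lambda N)\asymp\ln^2(1-\lambda)$ when $1/N\le1-\lambda\le c$.

\begin{theorem}[All loop lengths]\label{th2}
If $N/L\to0$, then uniformly in $1\le l\le N$,
\[
\E M_N(l)=(1+o(1))\,M^0_N(l)\,\Big(\frac{t_{N-l}}{t_N}\Big)^2 .
\]
\end{theorem}

\begin{theorem}[Moments]\label{th3}
For each $q>0$ there is $c>0$ such that, for $m+1\le c\min(N,L)$,
\[
\E\,Q_N(m)^q\asymp(m+1)^q\Big(\frac{t_m}{t_0}\Big)^{q(q+1)}\E\,M_N(N)^q .
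\]
If moreover $N\le AL$, this is $\asymp[(m+1)/N]^q\,(t_m/t_N)^{q(q+1)}$.
\end{theorem}

The mechanism is as follows. A loop of length $N-m$ avoids the disorder lying at distances
between $m$ and $N$ from the two ends, whereas $Z_N$ feels it. For $N\le L$, the
log-normal picture of Refs.~\cite{CSZ1,CSZ4,GuTsai} suggests that this disorder multiplies
$Z_N$, at each end, by a factor of mean one whose logarithm has variance $\ln(t_m/t_N)$.
The inverse of such a factor has mean $t_m/t_N$. Convergence in law does not control
negative moments, however, and for $N\gg L$ the middle of the chain is not perturbative.
Section \ref{secneg} deals with both difficulties.

\section{Localization of the critical temperature}\label{secTc}

\subsection{Annealed and two-replica kernels}

Let $w(k)=\E z(k)$ and $\theta=1-e^{-h}$. As in Ref.~\cite{CSZ2}, we introduce
\[
U=\sigma^2\sum_{r\ge0}\big(\sigma^2w^2\,{\bf 1}_{k\ge1}\big)^{*r},\qquad
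V(k)=\sum_{j=0}^kU(j),
\]
where $*$ denotes convolution.

\begin{lemma}\label{lemU}
Let $0\le h\le1/4$ and $h^2k\le A_1$. With constants depending only on $A_1$, we have
$\max(u(k),e^{-h}\theta)\le w(k)\le u(k)+Ch$. If $t_k$ is large enough, then
\[
V(k)=\pi/t_k+O(t_k^{-2}),\qquad kU(k)\le C/t_k^2 .
\]
\end{lemma}

\pf
Clearly $w\ge u$. The generating function of $w$ is
$e^{-h}\sum_{j\ge0}\theta^j(1-s)^{-(j+1)/2}$, and the term $j=1$ gives
$w\ge e^{-h}\theta$. For $j\ge1$ the coefficients of $(1-s)^{-(j+1)/2}$ are nondecreasing,
so the $k$-th is at most $s^{-k}(1-s)^{(1-j)/2}$. For $k\ge1$, the choice
$1-s=\max(1/(2k),4\theta^2)$ gives the upper bound on $w$.

Hence $R_k=\sum_{j=1}^kw(j)^2=\pi^{-1}\ln(k+1)+O(1)$. The terms of $U$ whose increments
are all at most $k$ have total mass
$\tilde V=(\sigma^{-2}-R_k)^{-1}=\pi/t_k+O(t_k^{-2})$. Their first moment is
$\tilde V^2\sum_{j\le k}jw(j)^2\le Ck\tilde V^2$. Thus
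$\tilde V-C\tilde V^2\le V(k)\le\tilde V$. Finally,
$kU(k)=\sum_{i+j+i'=k}U(i)\,jw(j)^2\,U(i')\le CV(k)^2$.
\eop

\subsection{The critical window}

The chain is called localized if $\liminf N^{-1}\E\ln Z_N>0$. By Jensen's inequality it is
not localized for $h\le0$. The next bound is a version of the second moment argument of
Refs.~\cite{Alex,BL}.

\begin{proposition}\label{proptc}
There is a universal $A_0$ such that, for small $\sigma$, the chain is localized when
$h\ge A_0/\sqrt L$.
\end{proposition}

\pf
By monotonicity we may take $h=A_0/\sqrt L$. Cut the chain into blocks of length
$k=\lfloor A_1/h^2\rfloor$. In a block, let $Y$ be the sum over $a\le b$ of the partition
functions from $a$ to $b$, with the weights of all contacts included. Lemma \ref{lemU}
gives $\E Y\ge chk^2$ with a universal $c$. Expanding $Y$ in products of the $\zeta_j$
gives
\[
{\rm Var}\,Y\le kV(k)\Big(\sum_{j\le k}w(j)\Big)^4\le C(A_1)\,k^3/t_k .
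\]
For fixed $A_1$ and large $A_0$, $t_k$ is large. Each block then satisfies $Y\ge\E Y/2$
with probability at least $1/2$, independently of the others.

Keep only the paths that visit exactly these blocks. Two successive ones are $g$ blocks
apart, with $\E g\le2$, and a loop joining them has weight at least $c(gk)^{-3/2}$. The
mean contribution of a visited block to $\ln Z_N$ is thus at least
$\ln(c\sqrt{A_1})-\frac32\ln2$. This is positive for large $A_1$.
\eop

Since $h$ and $\sigma$ are continuous in the temperature, $0\le h\le A_0/\sqrt L$ at
$T_c$. From now on we assume (\ref{hyp}) with $\sigma$ small, and we use Lemma \ref{lemU}
with $A_1=A^3$, for lengths up to $AL$.

\section{Negative moments of the partition function}\label{secneg}

\subsection{Regular pasts}

A {\it past} at time $n$ is a vector $z(0)>0$, $z(1),\dots,z(n)\ge0$. It is continued
beyond $n$ by (\ref{rec}), with independent weights $\xi_k$. Conditioning on
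${\cal F}_n=\sigma(\xi_1,\dots,\xi_n)$ amounts to fixing a past. Define
\[
S_k=\sum_{j\le k}z(j),\qquad W_k=\sum_{j\le k}z(j)u(k-j).
\]
For $k>n$ the recursion gives
\begin{equation}\label{dW}
W_k-W_{k-1}=(\zeta_k+\theta)\,y(k).
\end{equation}
We write $W=W_n$ and $f(k)=\E z(k)$, so that $f(k)=z(k)$ for $k\le n$. For $k>n$,
\begin{equation}\label{chaos}
y(k)=f(k)+\sum_{n<j<k}\zeta_j\,y(j)\,w(k-j).
\end{equation}
The same formula with the term $j=k$ included gives $z(k)$.

We call a time $n$, or the past at that time, {\it regular} if
\[
\frac{S_k}{k+1}\ge\frac{S_n}{n+1}\qquad\text{for all }k\le n .
\]
The past $\delta_0=(1,0,\dots,0)$ is regular at any time. For a regular past, summation by
parts shows that
\begin{equation}\label{abel}
\sum_{j\le n}z(j)g(j)\le\frac{S_n}{n+1}\sum_{j\le n}g(j)
\end{equation}
for every nonnegative nondecreasing $g$. In particular $u(n)S_n\le W\le2u(n)S_n$. The
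first of these two inequalities holds for any past.

\begin{lemma}\label{lemf}
For a regular past and $n<k\le AL$,
\[
|f(k)-Wu(k)|\le CW\Big(\frac{\sqrt{n+1}}{k}+h\Big),\qquad f(k)\le\frac{CW}{\sqrt k},
\qquad \E S_k\asymp W\sqrt k .
\]
\end{lemma}

\pf
We have $f(k)=\sum_{n<i\le k}\nu(i)w(k-i)$, where $\nu(i)=\sum_{j\le n}z(j)K_h(i-j)$ has
total mass $e^hW$ on $i>n$. By (\ref{abel}),
\begin{equation}\label{nu}
\nu(i)\le\frac{CW}{\sqrt{(n+1)(i-n)}}\quad(i>n),\qquad
\nu(i)\le\frac{CW\sqrt{n+1}}{i^{3/2}}\quad(i>2n+2).
\end{equation}
Replacing $w$ by $u$, and the mass $e^hW$ by $W$, costs $O(hW)$. For $k\le4(n+1)$, the
first bound in (\ref{nu}) gives $f(k)\le CW/\sqrt k$, which suffices. For larger $k$, use
$u(k-i)-u(k)\le Cik^{-3/2}$ when $i\le k/2$, together with
$\sum_{i\le k}i\nu(i)\le CW\sqrt{(n+1)k}$. The terms $i>k/2$ are handled by the second
bound in (\ref{nu}). This proves the first estimate, and the upper bounds follow.

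The lower bound on $\E S_k$ follows from $S_n\ge W/(2u(n))$ when $k/(n+1)$ is bounded.
Otherwise it follows from the first estimate at $h=0$, since $f$ increases with $h$.
\eop

\subsection{Second and fourth moments}

Put $v(j)=\sigma^2\E y(j)^2$. The fourth moment bound below adapts the collision expansion
of Refs.~\cite{CSZ3,CZ}.

\begin{lemma}\label{lemmom}
Consider a regular past at time $n$, with $t=t_n$ large. Let $k>n$ satisfy
$\ell=\ln(k/(n+1))\le3t^{1/3}$. Then
\begin{equation}\label{second}
v(k)\le\frac{CW^2}{kt},\qquad\sum_{n<j\le k}v(j)=W^2\,\frac{\ell+O(1)}{t}.
\end{equation}
For any function $g$ with values in $[0,1]$, the variable
$X=W^{-1}\sum_{n<j\le k}g(j)\zeta_jy(j)$ satisfies
\begin{equation}\label{fourth}
\E X^4\le C\Big(t^{-4/3}+\frac1{t(n+1)}\Big).
\end{equation}
\end{lemma}

\pf
By (\ref{chaos}), $v(k)=\sum_{n<j\le k}f(j)^2U(k-j)$. The terms $j>k/2$ contribute at most
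$CW^2V(k)/k$, and the others at most $CW^2(1+\ell)/(kt^2)$. Next,
$\sum_jv(j)=\sum_jf(j)^2V(k-j)$. Lemma \ref{lemf} gives
$\sum_jf(j)^2=W^2(\ell/\pi+O(1))$, whether the sum stops at $k$ or at $k/2$. Bounding $V$
above on the full range and below on $j\le k/2$ proves (\ref{second}).

For (\ref{fourth}), iterate (\ref{chaos}). Each of the four replicas selects a nonempty
set of sites in $(n,k]$. A term survives the average only if every selected site is shared
by at least two replicas. Each visit of a replica carries a factor at most $Cd^{-1/2}$,
where $d$ is the distance to its previous site, or to $0$ for its first visit.

Group the selected sites into consecutive clusters. A {\it pair} cluster is a maximal run
of sites visited by the same two replicas only. A {\it multiple} cluster is a single site
visited by three or four replicas. The internal weights of a pair cluster sum to at most
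$V(k)\le C/t$. A multiple cluster has weight at most $C\sigma^2\le C/t$, by (\ref{hyp}).
There are at most $11$ choices of replicas for each cluster.

Let $s$ be the gap before a cluster, and $s'$ the gap before the preceding one. The first
gap is measured from $0$ and exceeds $n$. After a pair cluster, the next cluster contains
a replica outside that pair, and for this replica $d\ge s+s'$. The factors for entering a
cluster are therefore bounded, up to a constant, as follows:
\begin{center}
\begin{tabular}{l|cc}
 & into a pair cluster & into a multiple cluster\\ \hline
after a pair cluster & $s^{-1/2}(s+s')^{-1/2}$ & $s^{-1}(s+s')^{-1/2}$\\
after a multiple cluster, or first & $s^{-1}$ & $s^{-3/2}$
\end{tabular}
\end{center}
Let $\alpha=t^{-1/3}\le1/4$. Attach the test weight $(k/s)^\alpha\ge1$ to a pair cluster
and $k^\alpha\ge1$ to a multiple one. We have
\[
\sum_s\frac{s^{-\alpha}}{\sqrt{s(s+s')}}\le\frac{C}{\alpha}\,s'^{-\alpha},\qquad
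\sum_s\frac1{s\sqrt{s+s'}}\le Cs'^{-\alpha},\qquad
\sum_ss^{-1-\alpha}\le\frac C\alpha,\qquad\sum_ss^{-3/2}\le C .
\]
So summing over the last gap reproduces the test weight of the preceding cluster, times at
most $C/\alpha$. The sum over the first gap is at most
$(C/\alpha)(k/(n+1))^\alpha\le C/\alpha$. The terms with $r$ clusters thus total at most
$(Ct^{-2/3})^r$, and we sum this over $r\ge2$. A single cluster must contain all four
replicas, and it contributes at most $C\sigma^2\sum_{j>n}j^{-2}$.
\eop

\subsection{One change of scale}

Fix $q>0$ and put $\gamma=q(q+1)/2$. The next lemma says that $W_n^{-q}t_n^{\gamma}$ is
nearly a martingale along regular times.

\begin{lemma}\label{lemstep}
There is an integer constant $B$ with the following property. Consider a regular past at
time $n$, with $t=t_n$ large, and $n_1>n$ with $\ell=\ln(n_1/(n+1))\le2t^{1/3}$. Put
$\delta=t^{-1}+t^{-2/3}(n+1)^{-1/2}$. There are a stopping time $T\in(n,Bn_1]$ and an
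event $G\in{\cal F}_T$ such that:

(i) $u(T)S_T\ge cW$ always;

(ii) on $G$, the time $T$ is regular and $T\ge n_1$;

(iii) $\Prob(G^c)\le C\delta$ and
$\E\big[(W/W_T)^q(t_T/t)^\gamma;G\big]=1+O(\delta)$.
\end{lemma}

\pf
Take as checkpoints the times $2^i(n+1)$, $i\ge1$, up to the last one $k^*\le Bn_1$. A
checkpoint $k$ is {\it faulty} if $|S_k-\E S_k|>\E S_k/2$. By (\ref{chaos}),
$S_k-\E S_k$ is $CW\sqrt k$ times a variable of the form (\ref{fourth}). There are
$O(t^{1/3})$ checkpoints, so one of them is faulty with probability at most $C\delta$.

Let $T$ be the first time after $n$ which is either a faulty checkpoint or a regular time
$\ge n_1$. Let $G$ be the event that $T$ is not a faulty checkpoint. Since $S$ increases,
$S_k\ge cW\sqrt{k+1}$ from time $n$ up to and including the first faulty checkpoint. This
gives (i).

Suppose that no checkpoint is faulty. Then $S_k/(k+1)\ge cW/\sqrt{n_1}$ for all $k<n_1$,
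where for $k<n$ we use the regularity of $n$. On the other hand
$S_{k^*}/(k^*+1)\le CW/\sqrt{Bn_1}$. For large $B$, the minimum of $S_k/(k+1)$ on
$[0,k^*]$ is therefore reached at a time $\ge n_1$, and this time is regular. Hence
$T\le k^*$ in all cases.

By (\ref{dW}), $W_T/W-1=X_T+D_T$, where $X_k=W^{-1}\sum_{n<j\le k}\zeta_jy(j)$ is a
martingale and $0\le D_T\le hW^{-1}\sum_{n<j\le k^*}y(j)$. Equations (\ref{chaos}) and
(\ref{fourth}) give $\|D_T\|_4\le Ch\sqrt{k^*}\le C/t$. We have $\E X_T=0$, and
(\ref{second}) gives $\E X_T^2\le\ell/t+C/t$. In the other direction,
\[
\E X_T^2\ge\E X_{n_1}^2-\E\big[(X_{n_1}-X_{T\wedge n_1})^2;G^c\big]\ge\ell/t-C\delta ,
\]
by the Cauchy-Schwarz inequality and (\ref{fourth}). Also
$\E|X_T|^3\le(\E X_{k^*}^2\,\E X_{k^*}^4)^{1/2}\le C\delta$.

By (i), $W_T/W\ge c$. On $x\ge c-1$ we have
$(1+x)^{-q}=1-qx+\gamma x^2+O(|x|^3)$, so
\[
\E(W/W_T)^q=1+\gamma\ell/t+O(\delta).
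\]
The event $G^c$ contributes $O(\delta)$ to this average. On $G$ we have
$(t_T/t)^\gamma=1-\gamma\ell/t+O(1/t)$. Multiplying proves (iii).
\eop

\subsection{Loss of memory}

Given a left past at time $n$ and a right past at time $n'$, put $H_i=z'(N-i)$. For any
cut $k$ with $n\le k<N-n'$,
\begin{equation}\label{cut}
Z_N=\sum_{j\le k<i\le N}z(j)\,K_h(i-j)\,H_i .
\end{equation}
Since $K$ decreases, replacing the left past by the regular past $S_n\delta_0$ can only
decrease $Z_N$. We refer to this as {\it flattening}.

The following lemma holds for every realization of the disorder. It will allow us to
compare two pasts without any information on the middle of the chain.

\begin{lemma}\label{lemcut}
Let $1\le n\le x/4$ and $x<N-n'$. There are $G_k\ge0$, depending only on $n$, $x$, $h$ and
$(H_i)_{i>n}$, such that for every left past at time $n$,
\[
\big(1-C\sqrt{n/x}\big)\,xZ_N\le\sum_{k=n}^{x-1}G_kW_k\le xZ_N .
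\]
\end{lemma}

\pf
Put
\[
R=\sum_{i>n}H_i\sum_{j<i\wedge x}z(j)K_h(i-j)\,(i\wedge x-j).
\]
Summing (\ref{cut}) over $n\le k<x$ gives the same expression, with $j\vee n$ in place of
$j$ in the last factor. Hence $(x-n)Z_N\le R\le xZ_N$.

For $i\le x$ the inner sum equals $e^hW_{i-1}/2$, because $rK(r)=u(r-1)/2$.

For $i=x+d$ with $d\ge1$, put $g(r)=rK(r+d)$ and
$\chi(r)=g(r)-\sum_{j=1}^{r-1}K(j)g(r-j)$. Then $g(r)=\sum_{j=1}^r\chi(j)u(r-j)$, so the
inner sum equals $e^h\sum_{k<x}W_k\,\chi(x-k)$. The ratio $K(r+1)/K(r)=(2r-1)/(2r+2)$
increases with $r$, and hence so does $g(r)/u(r-1)=K(r+d)/(2K(r))$. With (\ref{ident}),
this gives $\chi\ge0$.

Moreover $g(r)-g(r-j)\le jK(r+d)$, whence $\chi(r)\le C\sqrt r\,K(r+d)$. Since
$\sum_{k<n}W_k\le C\sqrt n\,S_n$, the terms $k<n$ contribute at most
$CS_n\sqrt{nx}\,K(i)$. The whole inner sum is at least $S_n(x-n)K(i)$. Dropping these
terms from $R$ proves the lemma.
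\eop

Define $\Gamma_q=t_0^{-2\gamma}\,\E Z_N^{-q}$, where the average is that of the original
model. Thus $\E M_N(N)^q=K_h(N)^q\,\Gamma_q\,t_0^{2\gamma}$.

\begin{proposition}\label{propneg}
For $\eta\in(0,1/2)$ and all small enough $c=c(\eta,q,A)$, put $n_0=c\min(N,L)$. For
regular pasts at times $n,n'\le n_0$,
\begin{equation}\label{neg}
\E Z_N^{-q}=(1\pm\eta)\,\Gamma_q\,\frac{(t_nt_{n'})^\gamma}{(WW')^q}.
\end{equation}
For arbitrary pasts at times $n,n'\le n_0$,
\begin{equation}\label{negup}
\E Z_N^{-q}\le2\,\Gamma_q\,\frac{(t_nt_{n'})^\gamma}{(u(n)S_n\,u(n')S'_{n'})^q}.
\end{equation}
\end{proposition}

\pf
Flattening reduces (\ref{negup}) to (\ref{neg}), and (\ref{neg}) is trivial if $n_0<1$.
Fix any right past at a time $n'\le N/4$, and set
\[
\varphi=W^q\,t_n^{-\gamma}\,\E Z_N^{-q}.
\]
It suffices to show that $\varphi$ varies by a factor arbitrarily close to $1$ over the
regular left pasts at times $\le n_0$. We then apply this to each end in turn. Note that
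$\varphi$ is bounded for fixed $N$, since $Z_N\ge K(N)S_nz'(0)$.

In Steps 1 and 2, $n_*\ge1$ is any integer with $8Bn_*\le N$ and $t_{n_*}$ large, and
$J=[n_*,Bn_*]$.

{\it Step 1: reduction to times in $J$.} Let $m_0=0$ and
$m_{j+1}=\min(n_*,\lceil(m_j+1)\exp t_{m_j}^{1/3}\rceil)$, until $n_*$ is reached. Let
$a_j$ and $b_j$ be the supremum and infimum of $\varphi$ over regular pasts at times in
$[m_j,Bn_*]$. Let $\delta_j$ be the value of $\delta$ at $n=m_j$.

For a regular past at a time in $[m_j,m_{j+1})$, apply Lemma \ref{lemstep} with
$n_1=m_{j+1}$ and condition on ${\cal F}_T$. On $G^c$, flatten the past at time $T$ and
use (i). This gives
\[
(1-C\delta_j)\,b_{j+1}\le\varphi\le(1+C\delta_j)\,a_{j+1}+C\delta_j\,a_j .
\]
Hence $a_j\le(1+C\delta_j)a_{j+1}$ and $b_j\ge(1-C\delta_j)b_{j+1}$. Except at the last
step, $t_{m_j}$ decreases by at least $t_{m_j}^{1/3}$, so
$\sum_j\delta_j\le Ct_{n_*}^{-1/3}$. Up to a factor $1+O(t_{n_*}^{-1/3})$, all values of
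$\varphi$ at regular times $\le Bn_*$ therefore lie between its extremes on $J$.

{\it Step 2: comparison up to a constant.} Let $x_0=Bn_*$ and
$D=\sum_{i>x_0}K_h(i)H_i$. For a regular past at $n\in J$ we have $Z_N\ge S_nD$. For
$x\in(x_0,2x_0]$, averaging (\ref{cut}) over the weights up to $x$ gives
\[
Z^{(x)}=\sum_{i>x}\nu_x(i)H_i,\qquad
\nu_x(i)=\sum_{j\le x}f(j)K_h(i-j)\le\frac{CS_n}{n_*}\sum_{j\le x}K(i-j),
\]
by (\ref{abel}) and Lemma \ref{lemf}. For $i>4x_0$ the last expression is at most
$CS_nK(i)$. For $i\le4x_0$ it is at most $CS_nu(i-x-1)/n_*$, whose mean over $x$ is again
at most $CS_nK(i)$. So the mean of $Z^{(x)}$ over $x$ is at most $CS_nD$.

Jensen's inequality, used for the disorder and then for the mean over $x$, gives
$\E Z_N^{-q}\ge cS_n^{-q}\,\E D^{-q}$. Thus
$\varphi\asymp u(n_*)^qt_{n_*}^{-\gamma}\,\E D^{-q}$ on $J$. By Step 1, the values of
$\varphi$ at all regular times $\le Bn_*$ agree up to a constant.

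{\it Step 3: sharp comparison.} Let $x=\lfloor c_1\min(N,L)\rfloor$, with $c_1$ so small
that Step 2 applies at the scale $x$. Now take $n_*=\lfloor\epsilon x\rfloor$ with
$\epsilon$ small. Consider two regular pasts at times in $J$, both normalized by $W=1$,
and continue them with the same disorder. Denote their partition functions by $Z^1,Z^2$
and their values of $\varphi$ by $\varphi^1,\varphi^2$.

Let $\cal E$ be the event that $|W_k-1|\le\eta$ for both pasts and all $k\in[Bn_*,x]$. By
(\ref{dW}), (\ref{second}) and Doob's inequality,
\[
\Prob({\cal E}^c)\le C\eta^{-2}\ln(1/\epsilon)/t_x+C\eta^{-1}h\sqrt x .
\]
On $\cal E$, Lemma \ref{lemcut} at time $Bn_*$ gives
$Z^1\ge(1-C\eta-C\sqrt\epsilon)Z^2$. On ${\cal E}^c\in{\cal F}_x$, we flatten at time $x$
and use Step 2 and $u(x)S_x\ge c\sqrt\epsilon$. This gives
$\E[(Z^1)^{-q}|{\cal F}_x]\le C\epsilon^{-q/2}t_x^\gamma\varphi^2$. Therefore
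\[
\varphi^1/\varphi^2\le1+C\big(\eta+\sqrt\epsilon+\ln(1/\epsilon)/t_x
+\epsilon^{-q/2}\,\Prob({\cal E}^c)\big).
\]
Choose $\eta$ and $\epsilon$ small, and then $c_1$ small, so that $t_x$ is large and
$h\sqrt x$ is small. Step 1 extends the comparison to all earlier times, and we take
$c\le\epsilon c_1/4$.
\eop

\subsection{The amplitude}

\begin{lemma}\label{lemamp}
Let $N\le AL$. For regular pasts with $n+1,n'+1\le\epsilon N$ and $\epsilon\le1/4$,
\begin{equation}\label{mean}
\E Z_N=WW'u(N)\big(1+O(\sqrt\epsilon+h\sqrt N)\big).
\end{equation}
For $N$ large, $\Gamma_q\asymp u(N)^{-q}t_N^{-2\gamma}$. The ratio of the two sides tends
to $1$ if $N\to\infty$ and $N/L\to0$.
\end{lemma}

\pf
Cutting next to the right past gives $\E Z_N=\sum_{n'<i\le N}f(N-i)\nu'(i)$. For
$i\le N/2$, Lemma \ref{lemf} gives $f(N-i)=Wu(N)(1+O(\sqrt\epsilon+h\sqrt N+i/N))$, and
$\sum_{i\le N}i\nu'(i)\le CW'N\sqrt\epsilon$. For $i>N/2$, use (\ref{nu}) and
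$\E S_{\lceil N/2\rceil}\le CW\sqrt N$. This proves (\ref{mean}).

Now apply (\ref{neg}) to the pasts $\delta_0$ at times
$n=n'=\lfloor\epsilon N\rfloor-1$, with $\epsilon$ small and fixed. Then $W=W'=u(n)$ and
\begin{equation}\label{floor}
Z_N\ge K(N)\ge c\,\epsilon\,WW'u(N).
\end{equation}
This bounds $\Gamma_q$ from above. Jensen's inequality and (\ref{mean}) bound it from
below.

If $N/L\to0$, the decomposition $Z_N-\E Z_N=\sum_{n<k<N-n'}\zeta_ky(k)f'(N-k)$ and
(\ref{second}) give
\[
{\rm Var}\,Z_N\le C\big(WW'u(N)\big)^2\ln(1/\epsilon)/t_N .
\]
Thus $Z_N/\E Z_N\to1$ in probability, and by (\ref{floor}) its negative moments tend to
$1$. Since $t_n/t_N\to1$ and $h\sqrt N\to0$, it remains to let $\epsilon$ and $\eta$ tend
to $0$.
\eop

\section{Study of critical properties}

\subsection{Frequency of regular times}

We return to the original model, started from $z(0)=1$.

\begin{lemma}\label{lemfreq}
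Let $1\le r\le s<a\le AL$, and let $\cal B$ be the event that $[r,s]$ contains no regular
time. Then
\[
\Prob({\cal B})\le C\sqrt{r/s},\qquad\E\frac{z(a)}{u(s)S_s}\le Cu(a),\qquad
\E\Big[\frac{z(a)}{u(s)S_s};{\cal B}\Big]\le Cu(a)\sqrt{r/s}.
\]
\end{lemma}

\pf
A minimizer $k$ of $S_k/(k+1)$ on $[0,s]$ is regular. Suppose $2^j\le k+1<2^{j+1}$, and
let $T_j\le s$ be the first regular time in this dyadic range. Then
$S_s\ge s\,2^{-j-1}S_{T_j}$. By Lemma \ref{lemf},
\[
\E[S_s|{\cal F}_{T_j}]\le C\sqrt s\,2^{-j/2}S_{T_j},\qquad
\E[z(a)|{\cal F}_{T_j}]\le Cu(a)\,2^{-j/2}S_{T_j}.
\]
This value of $j$ thus contributes at most $C\sqrt{2^j/s}$ to the probability, by Markov's
inequality, and at most $Cu(a)\sqrt{2^j/s}$ to the averages. Sum over $2^j\le s+1$, or
over $2^j\le r$ on $\cal B$.
\eop

Fix a small $\rho>0$. To a length $x$ we attach a stopping time $T(x)$. If $x<\rho^{-3}$,
we put $s=0$ and $T(x)=0$. Otherwise $s=\lfloor\rho x\rfloor$, and $T(x)$ is the first
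regular time in $[\rho^2x,s]$. It exists with probability at least $1-C\sqrt\rho$, and
$T(x)+1\ge\rho^3x$. Given the past at that time, Lemmas \ref{lemU} and \ref{lemf} give
\begin{equation}\label{fa}
f(a)=Wu(a)\big(1+O(\sqrt\rho+h\sqrt a)\big)\qquad(x\le a\le AL).
\end{equation}

\subsection{Distribution of almost spanning loops}

Here we prove Theorem \ref{th1}. We use Proposition \ref{propneg} with $q=\gamma=1$, and
take its constant $c$ so small that $\ln(1/\rho)/t_{n_0}\le\eta$.

{\it Upper bound.} Let $a,b\le AL$ and $l=N-a-b\ge1$. Put $T=T(a\wedge n_0)$, and define
$T'$ from $b\wedge n_0$ at the right end. Given the two pasts, $z(a)$ and $z'(b)$ are
independent increasing functions of the remaining weights, while $1/Z_N$ is decreasing.
Harris' correlation inequality \cite{Harris} states that an increasing and a decreasing
function of independent variables are negatively correlated. When $T$ and $T'$ exist, it
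gives with (\ref{neg})
\[
\E\Big[\frac{z(a)z'(b)}{Z_N}\,\Big|\,{\cal F}_T,{\cal F}'_{T'}\Big]
\le(1+\eta)\,\Gamma_1\,t_Tt_{T'}\,\frac{f(a)}{W}\,\frac{f'(b)}{W'} .
\]
When one of them does not exist, we condition at the times $s,s'$ instead. Harris'
inequality, (\ref{negup}) and Lemma \ref{lemfreq} bound the contribution of this event by
$C\sqrt\rho\,\Gamma_1t_st_{s'}u(a)u(b)$. With (\ref{fa}) we obtain
\begin{equation}\label{upper}
\E P(a,b)\le\big[1+C(\eta+\sqrt\rho+h\sqrt{a\vee b})\big]\,
\Gamma_1K_h(l)\,u(a)u(b)\,t_{a\wedge n_0}t_{b\wedge n_0}.
\end{equation}

{\it Lower bound.} Let $\bar a=\lceil\rho^{-4}(a+1)\rceil$, define $\bar b$ likewise, and
assume $\bar a,\bar b\le n_0$. Let $\tau$ be the first regular time in $[a,\bar a]$, and
$\tau'$ its analogue at the right end. Conditioning at these times and using (\ref{neg}),
\begin{equation}\label{low}
\E P(a,b)\ge(1-\eta)\,\Gamma_1K_h(l)\,t_{\bar a}t_{\bar b}\,I(a)I(b),\qquad
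I(a)=\E\Big[\frac{z(a)}{W_\tau};\ \tau\text{ exists}\Big].
\end{equation}
We have $I(0)=1$. For $a\ge1$, condition on the past at $T=T(a)$, and let
$\tilde\Prob$ have density $z(a)/f(a)$. By (\ref{chaos}),
$\tilde\E[\zeta_jy(j)]=v(j)w(a-j)/f(a)$ for $T<j\le a$, and this average vanishes for
$j>a$. By (\ref{second}) and (\ref{fa}), the sum of these terms is at most
$CW\ln(1/\rho)/t_{n_0}\le C\eta W$. Equations (\ref{chaos}) and (\ref{dW}) then give
\[
\tilde\E S_{\bar a}\le CW\sqrt{\bar a},\qquad
\tilde\E W_{\bar a}\le W(1+C\eta+Ch\sqrt{\bar a}).
\]

If $\tau$ does not exist, the minimum of $S_k/(k+1)$ on $[T,\bar a]$ is reached before
$a$, so that $S_{\bar a}\ge(\bar a/a)S_T$. By Markov's inequality, this has
$\tilde\Prob$-probability at most $Ca/\sqrt{\bar a(T+1)}\le C\sqrt\rho$. After time $a$,
$W_k$ is a $\tilde\Prob$-submartingale. The Cauchy-Schwarz inequality therefore gives
\[
\tilde\E\big[W_\tau^{-1};\ \tau\text{ exists}\big]
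\ge\frac{(1-C\sqrt\rho)^2}{\tilde\E W_{\bar a}} .
\]
Multiply by $f(a)$ and use (\ref{fa}). The factor $W$ cancels, and averaging over the past
yields
\[
I(a)\ge\big[1-C(\eta+\sqrt\rho+h\sqrt{\bar a})\big]\,u(a).
\]

{\it Conclusion.} Choose $\eta$ and $\rho$ small, then $n_0$, and finally $c_\eta$. After
renaming $\eta$, equations (\ref{upper}) and (\ref{low}) show that
\begin{equation}\label{point}
\E P(a,b)=(1\pm\eta)\,\Gamma_1K_h(N)\,u(a)u(b)\,t_at_b
\qquad\text{for }a+b+1\le c_\eta\min(N,L).
\end{equation}
On $a+b=m$ the weights $u(a)u(b)$ sum to $1$, and they give bounded first and second
moments to $\ln((m+1)/(a+1))$. Since $0\le t_a-t_m\le\ln((m+1)/(a+1))$,
\begin{equation}\label{arcsine}
\sum_{a+b=m}u(a)u(b)\,t_at_b=t_m^2\big(1+O(1/t_m)\big).
\end{equation}
As $\E M_N(N)=\Gamma_1K_h(N)t_0^2$, this proves (\ref{main}). The last statement of
Theorem \ref{th1} follows from Lemma \ref{lemamp}.
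\eop

\subsection{Measure of loops of all lengths}

We now prove Theorem \ref{th2}. If $N$ stays bounded, then $\sigma$ and $h$ tend to $0$
and the result follows by bounded convergence. So let $N\to\infty$ and $N/L\to0$, and put
$m=N-l$.

For $m+1\le c_\eta N$, the result holds up to $O(\eta)$ by Theorem \ref{th1} and Lemma
\ref{lemamp}. For larger $m$ we have $t_m/t_N\to1$, and the upper bound follows from
(\ref{upper}), (\ref{arcsine}) and Lemma \ref{lemamp}. The terms with
$\min(a,b)<\epsilon N$ carry at most a fraction $C\sqrt{\epsilon/c_\eta}$ of the weights
$u(a)u(b)$. It thus remains to show, for fixed $\epsilon$ and uniformly in
$a,b\ge\epsilon N$, that
\begin{equation}\label{bulk}
\E\frac{z(a)z'(b)}{Z_N}\ge(1-o(1))\,\frac{u(a)u(b)}{u(N)} .
\end{equation}

Condition on the pasts at $T(a)$ and $T'(b)$. By the Cauchy-Schwarz inequality, the
conditional average is at least $(f(a)f'(b))^2/\E[z(a)z'(b)Z_N]$. Expand the denominator
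in the $\zeta_j$. Classify its terms by the last site $k\le a$ shared by $z(a)$ and $Z_N$,
and the first site $N-k'\ge N-b$ shared by $z'(b)$ and $Z_N$, when such sites exist:
\begin{align*}
\E[z(a)z'(b)Z_N]={}&f(a)f'(b)\,\E Z_N+f'(b)\sum_kv(k)w(a-k)f'(N-k)
+f(a)\sum_{k'}v'(k')w(b-k')f(N-k')\\
&+\sum_{k,k'}v(k)w(a-k)\,w(N-k-k')\,v'(k')w(b-k').
\end{align*}
Here $k,k'\ge\rho^2\epsilon N$. With constants depending on $\rho$ and $\epsilon$, we have
$v(k)\le CW^2/(Nt_N)$, and similarly for $v'$. In the double sum we use
$N-k-k'\ge\sqrt{(a-k+1)(b-k'+1)}$. The last three terms are then
$O((WW')^2N^{-3/2}/t_N)$, while the first is of order $(WW')^2N^{-3/2}$. By (\ref{mean})
and (\ref{fa}), we obtain (\ref{bulk}) up to a factor $1-C\sqrt\rho$, and we let
$\rho\to0$.
\eop

Theorem \ref{th2} also determines the contact density and the Binder-like parameter of
Ref.~\cite{GM}. Since $\sum_llM_N(l)=N$ in every sample, they are
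$N^{-1}\sum_lM_N(l)$ and $N^{-2}\sum_ll^2M_N(l)$. For $1\ll N\ll L$ their averages are
asymptotic to the pure values $\sqrt{\pi/N}$ and $1/3$. This is so even where the singular
factor $(t_0/t_N)^2$ at $l=N$ is large.

\subsection{Self-averaging properties}

To prove Theorem \ref{th3}, note that $Q_N(m)\le CK(N)S_mS'_m/Z_N$. Conditioning at time
$m$ at both ends and using (\ref{negup}), we get
\[
\E Q_N(m)^q\le C\,K(N)^q\,\Gamma_q\,(m+1)^q\,t_m^{2\gamma}.
\]
For the converse, fix $\rho$ so that $T=T(m)$ exists with probability at least $1/2$, and
define $T'$ likewise at the right end. When both exist,
\[
Q_N(m)\ge K(N)\,\frac{S_TS'_{T'}}{Z_N}\ge c\,K(N)(m+1)\frac{W_TW'_{T'}}{Z_N},
\]
and (\ref{neg}) gives the matching lower bound. The definition of $\Gamma_q$ and Lemma
\ref{lemamp} yield the two forms stated in the theorem.
\eop

In particular, for $N\le AL$ and $m$ as in Theorem \ref{th3},
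\[
\frac{\E\,Q_N(m)^2}{(\E\,Q_N(m))^2}\asymp\Big(\frac{t_m}{t_N}\Big)^2 .
\]
The relative fluctuations between samples thus grow at the same rate as the singularity
of the average.

\section{Conclusions and perspectives}

We have proved that weak disorder creates a singularity in the critical loop measure near
$l=N$, as observed in Ref.~\cite{GM}, and that this singularity is a squared logarithm.
Its form is the same for all distributions satisfying (\ref{hyp}), which enter only
through the length $L$. Equation (\ref{point}) resolves it into one factor for each end of
the chain. The estimates are uniform in $N$, so they survive in the limit $N\to\infty$ at
fixed disorder.

On a log-log plot against $m$, the function $t_m^2$ has local slope of magnitude $2/t_m$,
which increases with the disorder. This suggests that $\delta(p)$ in (\ref{fit}) is an
effective exponent. The suggestion is only an interpretation of the data, because the
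simulations use modified loop weights and dilutions that are not small.

Our results are restricted to weak disorder. For $N\gg L$ they give the shape of the
averaged measure for $N-l\ll L$, but neither the amplitude $\E M_N(N)$ nor the shape for
$N-l\gg L$. These two quantities, like the singularity of the free energy, depend on the
strong disorder regime at scales beyond $L$, which we have not analysed.

\begin{thebibliography}{99}
\bibitem{FLNO} G. Forgacs, J. M. Luck, Th. M. Nieuwenhuizen and H. Orland, Phys. Rev.
Lett. {\bf 57}, 2184 (1986).
\bibitem{DHV} B. Derrida, V. Hakim and J. Vannimenus, J. Stat. Phys. {\bf 66}, 1189 (1992).
\bibitem{GLT} G. Giacomin, H. Lacoin and F. L. Toninelli, Comm. Pure Appl. Math. {\bf 63},
233 (2010).
\bibitem{BL} Q. Berger and H. Lacoin, arXiv:1503.07315.
\bibitem{GT} G. Giacomin and F. L. Toninelli, Commun. Math. Phys. {\bf 266}, 1 (2006).
\bibitem{TC} L.-H. Tang and H. Chat\'e, Phys. Rev. Lett. {\bf 86}, 830 (2001).
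\bibitem{DR} B. Derrida and M. Retaux, J. Stat. Phys. {\bf 156}, 268 (2014).
\bibitem{CSZ1} F. Caravenna, R. Sun and N. Zygouras, arXiv:1510.06287.
\bibitem{WY} R. Wei and J. Yu, arXiv:2402.17642.
\bibitem{CSZ4} F. Caravenna, R. Sun and N. Zygouras, arXiv:2504.06128.
\bibitem{GuTsai} Y. Gu and L.-C. Tsai, arXiv:2603.03246.
\bibitem{LZ} Z. Liu and N. Zygouras, arXiv:2410.14601.
\bibitem{BTZ} Q. Berger, N. Turchi and N. Zygouras, arXiv:2608.13359.
\bibitem{Huang} J. Huang, arXiv:2608.01141.
\bibitem{Nak} M. Nakashima, arXiv:2507.18080.
\bibitem{LX} Z. Liu and Z. Xie, arXiv:2609.12820.
\bibitem{GM} T. Garel and C. Monthus, arXiv:cond-mat/0502195.
\bibitem{MG} C. Monthus and T. Garel, arXiv:cond-mat/0509479.
\bibitem{CSZ2} F. Caravenna, R. Sun and N. Zygouras, arXiv:1805.01465.
\bibitem{Alex} K. S. Alexander, Commun. Math. Phys. {\bf 279}, 117 (2008).
\bibitem{CSZ3} F. Caravenna, R. Sun and N. Zygouras, arXiv:1808.03586.
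\bibitem{CZ} C. Cosco and O. Zeitouni, Commun. Math. Phys. {\bf 403}, 417 (2023).
\bibitem{Harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).
\end{thebibliography}

\end{document}
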